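\documentclass[envcountsame,envcountsect,10pt]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DEL}{\textnormal{\textsc{$\cH$-free Edge Deletion}}}
\newcommand{\EDT}{\textnormal{\textsc{$\cH$-free Edge Editing}}}
\newcommand{\COM}{\textnormal{\textsc{$\overline{\cH}$-free Edge Completion}}}
\newcommand{\Ext}{\textnormal{\textsc{Ext}}}
\newcommand{\PP}{\textnormal{\textsf{P}}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\CNP}{\textnormal{\textsf{coNP/poly}}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fst}{\mathsf{first}}
\newcommand{\lst}{\mathsf{last}}
\newtheorem{construction}{Construction}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Non-dichotomy and Undecidability Results for $\cH$-free Edge Modification Problems}
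\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a finite set $\cH$ of graphs, \DEL\ is the problem of deciding whether $k$ edge deletions suffice to rid a given graph of induced copies of the members of $\cH$. The \textsc{Completion} and \textsc{Editing} variants allow additions, and both operations, respectively. When $\cH$ has one member, each of these problems is known to be in \PP\ or \NP-complete. Aravind, Sandeep and Sivadasan asked for a dichotomy covering all finite sets. We prove that none exists unless $\PP=\NP$: in each variant there are \NP-intermediate problems, and it is undecidable whether a given set yields a problem in \PP. One set yields a problem equivalent to integer factoring. These results hold also for forbidden subgraphs that need not be induced. Finally, assuming $\NP\not\subseteq\CNP$, we prove that the existence of a polynomial kernel is undecidable in each variant.
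\end{abstract}

\section{Introduction}

An edge modification problem asks whether a graph can be brought into a prescribed class by changing at most $k$ adjacencies. It is a deletion, completion or editing problem according to whether edges may be removed, added, or both. For the removal of vertices, Lewis and Yannakakis~\cite{LY} showed that every nontrivial hereditary class gives an \NP-hard problem. A comparable theorem for edges has been sought since the work of Yannakakis~\cite{Yan}; see the survey~\cite{survey}.

This paper concerns the classes defined by a finite set $\cH$ of forbidden induced subgraphs. Aravind, Sandeep and Sivadasan~\cite{ASS} proved a \PP\ versus \NP-complete dichotomy for all three problems when $|\cH|=1$, and proposed extending it to all finite sets. We answer their question negatively. If $\PP\neq\NP$, then in each variant some finite set gives a problem which is neither in \PP\ nor \NP-hard. Moreover, neither the tractable sets nor the \NP-complete sets are recursively enumerable. Both facts follow from a simulation theorem (Theorem~\ref{thm:main}). For every polynomial time computable family of 3-CNF formulas, it turns the problem of extending partial assignments into an equivalent edge modification problem.

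Our target classes for deletion and editing are closed under taking subgraphs. Gishboliner, Levanzov and Shapira~\cite{GLS} asked which classes of this kind have an \NP-hard deletion problem. It follows that no decidable criterion answers their question, even for finitely many forbidden subgraphs, unless $\PP=\NP$.

We also consider polynomial kernels. By a separate construction, we prove that it is undecidable which finite sets admit one, unless $\NP\subseteq\CNP$ (Theorem~\ref{thm:kernel}).

The difficulty in the simulation is the upper bound. A class which encodes computations invites \NP-hardness through inputs that encode nothing, since their distance to the class must be computed exactly as well. We use classes lying between the graphs of maximum degree three and those graphs with one edge added. A matching algorithm then finds the optimum up to an error of one. The extra edge can always be kept unless the input is highly structured, and on structured inputs the question of keeping it is the simulated problem.

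\paragraph{\textbf{Related Work:}}
For subgraphs that need not be induced, Alon, Shapira and Sudakov~\cite{AlSS} proved hardness of deletion whenever no forbidden graph is bipartite. For one forbidden subgraph the problem is in \PP\ for star forests and \NP-hard otherwise. This was shown for forests in~\cite{GLS} and completed in 2026 by Gishboliner and Honest~\cite{GH}. For every finite $\cH$, the three problems are fixed parameter tractable~\cite{Cai}. Kratsch and Wahlstr\"om~\cite{KW} found the first ones without polynomial kernels, and our kernel lower bound uses their idea of selecting an instance along a binary tree. Much of the classification of kernels for one forbidden graph is carried out in~\cite{CC,MS,prison}.

Refuting a dichotomy by simulating machines and then applying Ladner's theorem~\cite{Ladner} goes back to Feder and Vardi~\cite{FV}, who did so for fragments of the logic SNP. Bodirsky and Guzm\'an-Pro constructed a \textsf{coNP}-intermediate graph sandwich problem~\cite{BG1}. They also studied a logic of extension problems, conjectured that it contains \NP-intermediate problems, and used self-reducibility to limit its power~\cite{BG2}. None of these works concerns the number of modified edges.

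\paragraph{\textbf{Outline of the Paper:}}
Section~\ref{sec:prelim} fixes terminology and translates certain labelling problems, called puzzles, into edge deletion problems. Section~\ref{sec:classical} proves the simulation theorem and its consequences. Section~\ref{sec:kernel} treats kernels. The last section discusses the limits of the results.

\section{Preliminaries and Basic Tools}\label{sec:prelim}

\paragraph{\textbf{Graphs:}}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A graph is \emph{subcubic} if its maximum degree is at most three. It is \emph{$\cH$-free} if it has no induced subgraph isomorphic to a member of $\cH$. The set of complements of the members of $\cH$ is $\overline{\cH}$. For a set $F$ of vertex pairs, $G\triangle F$ is obtained from $G$ by changing the adjacency of these pairs. We call $F$ a \emph{solution} if $G\triangle F$ is $\cH$-free. Given $(G,k)$, \EDT\ asks for a solution of size at most $k$. In \textsc{Deletion} the solution must consist of edges, and in \textsc{Completion} of non-edges.

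We call $\cH$ \emph{monotone} if all subgraphs of $\cH$-free graphs are $\cH$-free. Forbidding finitely many subgraphs amounts to forbidding a finite monotone set: take all graphs obtained from them by adding edges. The first part of the next proposition follows by complementation, and the second by discarding the additions in a solution.

\begin{proposition}\label{pro:folk}
\begin{enumerate}[(i)]
\item $(G,k)$ is a yes-instance of \DEL\ if and only if $(\overline G,k)$ is a yes-instance of \COM.
\item If $\cH$ is monotone, then \DEL\ and \EDT\ have the same yes-instances.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Tutte,Edmonds}]\label{pro:match}
A subcubic spanning subgraph with the maximum number of edges can be found in polynomial time.
\end{proposition}

\paragraph{\textbf{Technique for Obtaining Intermediate Problems:}}
Two problems are \emph{equivalent} if each has a polynomial time Turing reduction to the other. A \emph{formula family} $\Phi$ maps each binary string $x$ to a CNF formula $\Phi_x$ with variables $y_1,y_2,\dots$ and at most three literals per clause. It is given by a Turing machine with a polynomial clock. The problem $\Ext(\Phi)$ asks, given $x$ and a partial assignment $\alpha$, whether $\alpha$ extends to a satisfying assignment of $\Phi_x$.

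We use Ladner's theorem in the form which his construction gives. For a language $A$ and a set $T$ of integers, let $A_T=\{z\in A: |z|\in T\}$.

\begin{proposition}[\cite{Ladner}]\label{pro:ladner}
For every decidable language $A\notin\PP$ there is a set $T$, with $n\in T$ decidable in time polynomial in $n$, such that $A_T\notin\PP$ and $A$ has no polynomial time Turing reduction to $A_T$.
\end{proposition}

\paragraph{\textbf{Puzzles:}}
Fix \emph{symbols} $1,\dots,r$. A \emph{board} consists of a finite set of \emph{cells} and, for each symbol $i$, a set of ordered pairs of cells called \emph{$i$-arcs}. Loops are allowed. A \emph{valuation} gives each cell $u$ a value $\val(u)\in\{0,1\}$. A formula is \emph{positive} if it is built with $\wedge,\vee,\exists$ from the atoms ``$(u,v)$ is an $i$-arc'', $u=v$, $u\neq v$, $\val(u)=0$ and $\val(u)=1$. A true positive formula stays true when cells and arcs are added.

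A \emph{puzzle} $\cP$ consists of a positive formula $\good(u)$ which does not mention values, and a positive sentence $\bad$. An \emph{instance} of $\cP$ is a board with a partial valuation in which every \emph{free} cell, that is, every cell without a value, is good. The instance is \emph{solvable} if the free cells can be given values so that $\bad$ is false. It is \emph{thin} if the arcs of each symbol form a partial injection.

\subsection{Basic Tools}

Fix a puzzle $\cP$ with $r$ symbols. Choose $q\geq1$ with $2^{q-1}\geq r$, and let $L=2q+r+14$. We first explain how to read a board from an arbitrary subcubic graph $M$.

A \emph{switch} of $M$ is a set $W$ of seven vertices, all of degree three in $M$, which is left by exactly one edge. This edge is the \emph{stem} of $W$, and its end outside $W$ is the \emph{anchor}. The graph $M[W]$ has ten edges. The \emph{value} of $W$ is $0$ if $M[W]$ is triangle-free, and $1$ otherwise. A \emph{chord} of $W$ is a non-adjacent pair inside $W$.

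An \emph{$i$-link} from a switch $W$ to a switch $W'$ is a walk $z_0z_1\dots z_{L+i}$ from the anchor of $W$ to the anchor of $W'$ which is a path or a cycle, and in which $z_{q+1}$ has degree three in $M$. The board $B(M)$ has the switches as cells, and has an $i$-arc wherever there is an $i$-link. The values of the switches form a valuation of $B(M)$. All of this is computable in polynomial time.

\begin{observation}\label{obs:switch}
Distinct switches are disjoint, and no link has a vertex in a switch.
\end{observation}
\begin{proof}
A nonempty set of at most three vertices of degree three is left by at least three edges. Suppose that a switch splits into two nonempty parts with at most one edge between them. Each part is left by at most two edges and so has at least four vertices, which is impossible. Hence switches are components of the graph obtained by deleting all bridges of $M$, and they are disjoint.

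If an anchor lies in a switch, then two switches share their stem. They form a component on 14 vertices, which is too small for a link. So a link starts and ends outside all switches. To visit a switch, it would have to use a stem twice.\qed
\end{proof}

\begin{construction}\label{con:family}
Let $s$ be the total number of variables and atoms in $\good$ and $\bad$. Forbid the following graphs as subgraphs:
\begin{enumerate}[(a)]
\item every graph on at most $25$ vertices which cannot be made subcubic by deleting at most one edge;
\item every graph $N+e$, where $N$ is subcubic with at most $s(L+r+10)$ vertices, $e$ is a chord of a switch which is good in $B(N)$, and $\bad$ holds in $B(N)$.
\end{enumerate}
Let $\cH$ be the resulting finite monotone set. It is computable from $\cP$.
\end{construction}

\begin{lemma}\label{lem:class}
\begin{enumerate}[(i)]
\item Subcubic graphs are $\cH$-free, and every $\cH$-free graph can be made subcubic by deleting at most one edge.
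\item Let $e$ be a non-edge of a subcubic graph $M$. Then $M+e$ fails to be $\cH$-free if and only if $e$ is a chord of a good switch of $M$ and $\bad$ holds in $B(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every forbidden graph has a vertex of degree at least four. Suppose that $X$ needs two or more deletions to become subcubic. Take a subgraph $K_{1,4}$ of $X$ and, for each of its edges $f$, a subgraph $K_{1,4}$ of $X-f$. The union of these five stars has type (a).

(ii) The graph $M+e$ has no subgraph of type (a). Suppose that it has a subgraph $N+e'$ of type (b). Both ends of $e'$ have degree four, so $e'=e$ and $N\subseteq M$. A vertex of degree three in $N$ has no further edge in $M$. Thus the switches of $N$ are switches of $M$ with the same values, and the links of $N$ are links of $M$. As the two formulas are positive, they remain true in $B(M)$.

Conversely, the truth of the two formulas in $B(M)$ is witnessed by at most $s$ cells and $s$ arcs. Let $N$ consist of these switches with their stems, and of one link for each of these arcs with the third edge at its vertex $z_{q+1}$. Then $N+e$ has type (b).\qed
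\end{proof}

Let $M\neq G$ be a subcubic spanning subgraph of $G$. We call $(G,M)$ \emph{tame} if every edge in $E(G)\setminus E(M)$ is a chord of a good switch of $M$. A \emph{setting} of a switch $W$ is a spanning subgraph of $G[W]$ with the same degrees as $M[W]$. Its value is again $0$ or $1$ according to whether it is triangle-free or not.

For a tame pair, define $I(G,M)$ on the board $B(M)$ as follows. A switch is free if it has settings of both values, and otherwise it receives the common value of its settings. A free switch contains an edge of $E(G)\setminus E(M)$ and is therefore good. So $I(G,M)$ is an instance of $\cP$.

\begin{lemma}\label{lem:tame}
If $(G,M)$ is tame, then $G$ has an $\cH$-free spanning subgraph with more than $|E(M)|$ edges if and only if $I(G,M)$ is solvable.
\end{lemma}
\begin{proof}
Seven vertices span at most ten edges in a subcubic graph, and $M$ contains every edge of $G$ which is not inside a switch. Hence $M$ is a maximum subcubic spanning subgraph. Every maximum one, $M'$, contains all edges not inside switches, including the stems, and ten edges inside each switch. Thus the graphs $M'$ are exactly those obtained by choosing a setting for each switch independently.

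Such an $M'$ has the same degrees as $M$, and every switch of $M$ is a switch of $M'$. Any other switch of $M'$ would be disjoint from these, by Observation~\ref{obs:switch}, and so would be a switch of $M$ too. By the same observation, $M$ and $M'$ have the same links. Therefore $B(M')$ and $B(M)$ are the same board, and the valuations of the graphs $M'$ are exactly the extensions of the partial valuation of $I(G,M)$.

By Lemma~\ref{lem:class}(i), an $\cH$-free spanning subgraph with more than $|E(M)|$ edges has the form $M'+e$. For every $M'$ the set $E(G)\setminus E(M')$ is nonempty. Each $e$ in this set lies in a switch spanning more than ten edges of $G$, and such a switch is good. By Lemma~\ref{lem:class}(ii), $M'+e$ is $\cH$-free exactly when $\bad$ is false for the valuation of $M'$.\qed
\end{proof}

\begin{construction}\label{con:graph}
Let $I$ be a thin instance with a free cell. Let $J_0$ be $K_{3,3}$ with one edge subdivided, and let $J_1$ be the triangular prism with one edge subdivided. Place both on the same seven vertices, with the same subdivision vertex.
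\begin{itemize}
\item For each cell $u$, take a complete binary tree of depth $q$ with root $t_u$. Take also a copy of $J_0\cup J_1$ if $u$ is free, and of $J_{\val(u)}$ otherwise. Join its subdivision vertex to $t_u$.
\item For each $i$-arc $(u,v)$, join the $i$-th leaf in the left half of the tree of $u$ to the $i$-th leaf in the right half of the tree of $v$ by a new path of length $L+i-2q$. Attach a pendant vertex to the first inner vertex of this path.
\end{itemize}
Call this graph $G$. Obtain $M$ from $G$ by keeping only $J_0$ at the free cells.
\end{construction}

\begin{lemma}\label{lem:transfer}
\DEL\ can be solved in polynomial time with one solvability query for $\cP$. Conversely, solvability of thin instances of $\cP$ has a polynomial time many-one reduction to \DEL.
\end{lemma}
\begin{proof}
Given $G$, compute a maximum subcubic spanning subgraph $M$ by Proposition~\ref{pro:match}. If $M=G$, no deletion is needed. Otherwise, by Lemma~\ref{lem:class}(i), a largest $\cH$-free spanning subgraph has $|E(M)|$ or $|E(M)|+1$ edges. If $(G,M)$ is not tame, Lemma~\ref{lem:class}(ii) gives the larger value. If it is tame, Lemma~\ref{lem:tame} applies.

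Now let $I$ be thin. If it has no free cell, we decide it directly. Otherwise we apply Construction~\ref{con:graph}. The graph $M$ is subcubic, and its copies of $J_0$ and $J_1$ are switches with values $0$ and $1$. There is no other switch, since every cycle outside these copies has length greater than seven.

A path or cycle from an anchor to an anchor traverses at least one of the new paths. If it traverses two or more, its length is at least $2(L+1-2q)+2q>L+r$. If it traverses only the path of an $i$-arc $(u,v)$, then it joins $t_u$ and $t_v$ and has length $L+i$. In that case $z_{q+1}$ has degree three exactly when the path is traversed from its left leaf to its right leaf. So $B(M)$ is the board of $I$. Since free cells are good, $(G,M)$ is tame and $I(G,M)=I$. By Lemma~\ref{lem:tame}, we may output $(G,|E(G)|-|E(M)|-1)$.\qed
\end{proof}

\section{Classical Complexity of $\cH$-free Edge Modification}\label{sec:classical}

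In this section, we build a puzzle equivalent to $\Ext(\Phi)$ for any formula family $\Phi$, and then deduce the non-dichotomy results.

Each variable will be represented by a large box of cells which must all take the same value. One cell with a prescribed value fixes the variable. So a variable matters only if all its cells are free, and hence good. This forces the box to be complete and to contain a computation certifying a description of $\Phi_x$. Further arcs between the boxes ensure that they fit together in only one way.

\subsection{The Puzzle of a Formula Family}

Let $m=m(x)$ be two more than the maximum of $|x|$ and the number of variables of $\Phi_x$. We regard $\Phi_x$ as a formula in $y_1,\dots,y_m$; assignments to the unused variables are immaterial. Let $\hat x$ be $x$ padded to length $m$ with a new letter. For $(a_0,a_1,a_2,a_3)\in[m]^4$, the \emph{record} $D_x(a_0,a_1,a_2,a_3)$ lists:
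\begin{itemize}
\item for each $i$, the letter $\hat x_{a_i}$, whether $a_i=1$, and whether $a_i=m$;
\item for all $i,j$, whether $a_i=a_j$;
\item the \emph{rejected} tuples, namely those $(\beta_0,\dots,\beta_3)\in\{0,1\}^4$ for which some clause of $\Phi_x$ has each of its literals falsified by one of the assignments $y_{a_i}=\beta_i$.
\end{itemize}
Records range over a fixed finite set. Shifting the four indices cyclically defines an operation $\rho$ on this set, with
\[\rho D_x(a_0,a_1,a_2,a_3)=D_x(a_1,a_2,a_3,a_0).\]

A \emph{tape} is a box $[n_1]\times[n_2]\times[n_3]$ in which each position is blank or holds a record. It is \emph{correct with name $(x,a)$} if $a\in[m]$ and $n_1,n_2,n_3\geq m$ for $m=m(x)$, each position $\mathbf b\in[m]^3$ holds $D_x(a,\mathbf b)$, and all other positions are blank. The name can be read along the first axis.

Fix a deterministic Turing machine $Z$ working on such three-dimensional tapes. It starts at $(1,1,1)$, senses the faces of the box and never leaves it. It reads the name, computes $\Phi_x$ on a work track and checks every position, rejecting if it runs out of space. On acceptance it rests at $(1,1,1)$. Thus $Z$ accepts only correct tapes. For a suitable polynomial $p$, it accepts the correct tape with name $(x,a)$ and $n_1=n_2=n_3=p(|x|)$ in time polynomial in $|x|$.

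The symbols of our puzzle are $e_1,e_2,e_3,e_4$ (the last one for time), $\rho$, and finitely many \emph{labels}. A cell has a label if it has a loop with that symbol. A label specifies:
\begin{itemize}
\item which of the \emph{flags} $\fst_j,\lst_j$ ($j\in[4]$) and \emph{marks} $1,2,3$ the cell has;
\item at most one record;
\item a \emph{content}: a tape letter of $Z$, together with a state if the head is present.
\end{itemize}
A board is \emph{sound} if $e_1,\dots,e_4,\rho$ are partial injections, no cell has two labels, and no $e_j$-arc leaves a $\lst_j$ cell or enters a $\fst_j$ cell. On sound boards we write arcs as functions. The \emph{step} $e_j$ is \emph{permitted} at cells without $\lst_j$, and the step $e_j^{-1}$ at cells without $\fst_j$.

\begin{construction}\label{con:puzzle}
The puzzle $\cP_\Phi$ is defined as follows. On sound boards, $\good(u)$ says that the conditions below hold, and that $u$ and all cells mentioned in them exist and have labels.
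\begin{enumerate}[(G1)]
\item Each permitted step $e_j^{\pm1}$ can be made from $u$, and it preserves the flags of the other three directions. Permitted steps in different directions commute at $u$.
\item If $u$ is $\fst_4$, it has all three marks. If $u$ has mark $j$, then it is not $\lst_4$ and, unless it is $\lst_j$, the cell $e_je_4u$ has mark $j$.
\item If $u$ has a record, it is $\fst_4$. If $u$ is $\fst_4$, its tape letter is its record, or blank if it has none, and it holds the head, in the initial state, exactly when it is $\fst_1,\fst_2,\fst_3$. If $u$ is not $\lst_4$, the content of $e_4u$ follows by one move of $Z$ from the labels of $u$ and its neighbours in directions $1,2,3$. If $u$ is $\fst_1,\fst_2,\fst_3,\lst_4$, it holds the head in the accepting state.
\item If $u$ has a record $D$, then $\rho^4u=u$ and each $\rho^iu$ has the record $\rho^iD$. If $D$ says $a_0=a_1=a_2=a_3$, then $\rho u=u$. For distinct $i,j\in[3]$ such that $D$ says $a_j\neq m$,
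\[\rho^ie_ju=e_{(j-i)\bmod 4}\,\rho^iu.\]
\end{enumerate}
The sentence $\bad$ says that the board is not sound, or some $e_j$-arc joins cells with different values, or there is a \emph{conflict}. A conflict is a closed walk $u_0,u_1,u_2,u_3,u_0$ along $\rho$-arcs, with records $D,\rho D,\rho^2D,\rho^3D$, such that $D$ rejects $(\val(u_0),\dots,\val(u_3))$.
\end{construction}

The formula $\good$ is a finite disjunction, over the admissible labellings of the boundedly many cells mentioned, of existentially quantified conjunctions of arc atoms and equalities. So it is positive. The sentence $\bad$ is clearly positive. Note that a cyclic shift of a conflict is a conflict.

\begin{lemma}\label{lem:forward}
$\Ext(\Phi)$ has a polynomial time many-one reduction to solvability of thin instances of $\cP_\Phi$.
\end{lemma}
\begin{proof}
Let $(x,\alpha)$ be given. For each $a\in[m]$, take a box of cells $[p(|x|)]^3\times[n_4]$, in which $e_j$ increases the $j$-th coordinate. Here $n_4$ is polynomial in $|x|$ and exceeds both $p(|x|)$ and the running time of $Z$. Put the flags on the faces of the box. Write into it the run of $Z$ on the correct tape named $(x,a)$, with the records in the first layer. Give the cell $(b_1,b_2,b_3,t)$ mark $j$ if $t\leq b_j$.

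Denote the cell $(a_1,a_2,a_3,1)$ of box $a_0$ by $\langle a_0,a_1,a_2,a_3\rangle$. For all tuples in $[m]^4$, let $\rho$ map this cell to $\langle a_1,a_2,a_3,a_0\rangle$. The board is sound and thin, and every cell is good.

If $\alpha(y_a)$ is defined, give this value to all cells of box $a$. Leave the other cells free. A valuation makes $\bad$ false exactly when it is constant on every box and the values of the boxes satisfy $\Phi_x$.\qed
\end{proof}

\subsection{Handling Arbitrary Instances}

Consider any instance of $\cP_\Phi$ on a sound board. A \emph{region} is a connected component of the graph formed by the arcs $e_1,\dots,e_4$. It is \emph{open} if all its cells are free, in which case they are all good. A \emph{sheet} is an open region in which some cell has a record.

\begin{lemma}\label{lem:box}
Every sheet $K$ is a box $[n_1]\times\dots\times[n_4]$, in which $e_j$ increases the $j$-th coordinate. Its records lie in the first layer and form a correct tape.
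\end{lemma}
\begin{proof}
By soundness and (G1), a step exists at a cell of $K$ exactly when it is permitted. The $e_j$-arcs partition $K$ into directed paths and cycles, which we call $j$-lines. Let $i\neq j$. By (G1), a step in direction $i$ which is permitted at one cell is permitted along its whole $j$-line, and it maps this line isomorphically onto a $j$-line. As $K$ is connected, all its $j$-lines are isomorphic.

A cell with a record is $\fst_4$, so the $4$-lines are paths. Suppose that the $j$-lines are cycles for some $j\leq3$. Then no cell is $\lst_j$. Applying $e_je_4$ repeatedly to a $\fst_4$ cell, we reach by (G2) a $\lst_4$ cell with mark $j$, which (G2) forbids. So for every $j$ the $j$-lines are paths, with $n_j$ cells, say.

Give each cell as coordinates its positions on its four lines. A step in direction $j$ changes only the $j$-th coordinate, so some cell $o$ has coordinates $(1,1,1,1)$. By commutation, the cells $e_1^{b_1-1}\cdots e_4^{b_4-1}o$ with $b_j\in[n_j]$ form a set closed under all steps. This set is therefore $K$, and $K$ is a box. By (G3), its layers form an accepting run of $Z$ on the first layer. Hence that layer is correct.\qed
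\end{proof}

So each sheet $K$ has a name $(x,a)$. For $\mathbf b\in[m]^3$, let $K[\mathbf b]$ be the cell at position $\mathbf b$ of its first layer. For $k\in[m]$, let $N_k(K)$ be the region containing $\rho K[k,a,a]$. This region need not be open.

\begin{lemma}\label{lem:rigid}
Let $K$ be a sheet with name $(x,a)$.
\begin{enumerate}[(i)]
\item $N_a(K)=K$, and $\rho^iK[b_1,b_2,b_3]\in N_{b_i}(K)$ for all $i\in[3]$ and $\mathbf b\in[m]^3$.
\item If $K'=N_k(K)$ is open, then it is a sheet with name $(x,k)$, and $N_c(K')=N_c(K)$ for all $c\in[m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (G4), $\rho$ fixes $K[a,a,a]$, so $N_a(K)=K$. Starting from this cell, the relations $\rho e_2=e_1\rho$ and $\rho e_3=e_2\rho$ and the injectivity of $e_1,e_2$ give
\[\rho K[a,c,d]=K[c,d,a]\qquad\text{for all }c,d\in[m].\]
Consequently $\rho^3K[a,a,k]=\rho^2K[a,k,a]=\rho K[k,a,a]\in N_k(K)$. By (G4), changing a coordinate $b_j$ with $j\neq i$ does not change the region of $\rho^iK[\mathbf b]$. This proves (i).

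(ii) The cells $v_c=\rho K[k,c,a]$, for $c\in[m]$, lie in $K'$. They satisfy $v_{c+1}=e_1v_c$, and $v_c$ has the record $D_x(k,c,a,a)$. So $K'$ is a sheet, with some name $(x',k')$. The record of $v_1$ shows that its first coordinate in $K'$ is $1$. Hence $v_c$ has first coordinate $c$. The record of $v_m$ now gives $m(x')=m$, the letters in the records give $x'=x$, and the record of $v_k$ gives $k'=k$. Finally, by (i) for both sheets, the cell $\rho v_c=\rho^2K[k,c,a]$ lies in both $N_c(K')$ and $N_c(K)$.\qed
\end{proof}

\begin{lemma}\label{lem:backward}
Solvability of instances of $\cP_\Phi$ can be decided in polynomial time with an oracle for $\Ext(\Phi)$.
\end{lemma}
\begin{proof}
Reject if the board is not sound, or if a region contains two different prescribed values. Each region must receive a single value, and this value is now known for all regions which are not open. Reject if there is a conflict within these regions. Open regions without records meet no conflict and can be given value $0$. It remains to choose the values of the sheets.

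Group the sheets $K$ by the tuple $(N_1(K),\dots,N_m(K))$. By Lemma~\ref{lem:rigid}, the sheets of a group share the string $x$. They are exactly the open regions in their tuple, and each of them occurs in it once. For a group, let $\alpha$ assign to $y_k$ the value of $N_k$ whenever $N_k$ is not open. Through $y_k=\val(N_k)$, the choices of values for the sheets of the group correspond bijectively to the extensions of $\alpha$.

Let $K$ be a sheet of the group, with name $(x,a)$. After a cyclic shift, a conflict meeting $K$ starts at a cell $K[\mathbf b]$. For every $\mathbf b\in[m]^3$, the $\rho$-walk from $K[\mathbf b]$ is closed and has the records required of a conflict, by (G4). By Lemma~\ref{lem:rigid}(i), its values are $(y_a,y_{b_1},y_{b_2},y_{b_3})$. So it is a conflict exactly when these four values falsify a clause. As $\mathbf b$ ranges over all triples, no conflict meets $K$ if and only if the assignment satisfies $\Phi_x$.

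Thus the groups are independent. We accept if the pair $(x,\alpha)$ of every group is a yes-instance of $\Ext(\Phi)$.\qed
\end{proof}

\subsection{Non-dichotomy Results}

\begin{theorem}\label{thm:main}
From any formula family $\Phi$ one can compute a finite monotone set $\cH$ such that \DEL, \EDT\ and \COM\ are all equivalent to $\Ext(\Phi)$. The reductions from $\Ext(\Phi)$ are many-one.
\end{theorem}
\begin{proof}
Apply Construction~\ref{con:family} to $\cP_\Phi$. Lemmas~\ref{lem:transfer}, \ref{lem:forward} and~\ref{lem:backward} give the statement for \textsc{Deletion}. Proposition~\ref{pro:folk} gives the other two.\qed
\end{proof}

\begin{theorem}\label{thm:nodich}
Let $\Pi(\cH)$ be any one of \DEL, \EDT\ and \COM, where $\cH$ ranges over finite monotone sets.
\begin{enumerate}[(i)]
\item If $\PP\neq\NP$, then infinitely many pairwise inequivalent problems $\Pi(\cH)$ are neither in \PP\ nor \NP-hard under Turing reductions.
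\item If $\PP\neq\NP$, then neither $\{\cH:\Pi(\cH)\in\PP\}$ nor its complement is recursively enumerable. The same holds for the sets $\cH$ for which $\Pi(\cH)$ is \NP-complete.
\item Some problem $\Pi(\cH)$ is equivalent to integer factoring.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Psi_x$ be the 3-CNF formula encoded by $x$, with variables among $y_1,\dots,y_{|x|}$; malformed strings encode an unsatisfiable formula. Write the instances $(x,\alpha)$ of $U=\Ext(\Psi)$ with exactly $3|x|$ bits. The language $U$ is \NP-complete. Suppose that $n\in T$ is decidable in time polynomial in $n$. Then $U_T=\Ext(\Phi)$, where $\Phi_x$ is $\Psi_x$ if $3|x|\in T$ and is unsatisfiable otherwise. So Theorem~\ref{thm:main} applies to $U_T$.

(i) Apply Proposition~\ref{pro:ladner} to $U$, then to the resulting language, and so on. This gives an infinite, strictly descending chain of languages $U_T$ below $U$, none of which is in \PP.

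(ii) Given a Turing machine, let $T$ be the set of $n$ such that it halts on the empty input within $n$ steps. If it halts, $U_T$ differs from $U$ on finitely many strings, and the computed problem $\Pi(\cH)$ is \NP-complete. Otherwise $U_T$ is empty and $\Pi(\cH)\in\PP$. Replacing $T$ by its complement exchanges the two outcomes. So both the halting problem and its complement reduce to each of the sets in question.

(iii) Since primality is in \PP~\cite{AKS}, we can build in polynomial time a circuit which accepts only the sorted list of prime factors of $x$, written in a fixed format. Let $\Phi_x$ be its usual 3-CNF encoding, with one variable for each input and gate. This formula has exactly one satisfying assignment. With a factoring oracle we compute that assignment and compare it with $\alpha$. With an oracle for $\Ext(\Phi)$ we read off the factors bit by bit.\qed
\end{proof}

\section{Incompressibility of $\cH$-free Edge Modification}\label{sec:kernel}

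In this section, we prove that the existence of a polynomial kernel, with $k$ as the parameter, is undecidable. Monotone sets give bounded-size hitting set problems, which always have such kernels, so we need a different construction. Modifications will propagate along paths, and long paths will be allowed only if a tiling problem has large solutions.

Let $w\geq4$, and let $\cW$ be a set of binary $w\times w$ matrices. A binary matrix is \emph{legal} if all its contiguous $w\times w$ submatrices belong to $\cW$. We call $\cW$ \emph{bounded} if, for some $c$, no $c\times c$ matrix is legal. We need three known results. The first is the undecidability of the domino problem, with the tiles recoded in the standard way as binary blocks with a recognizable corner.

\begin{proposition}[\cite{Berger}]\label{pro:berger}
It is undecidable whether a given $\cW$ is bounded.
\end{proposition}

\begin{proposition}[\cite{BJK}]\label{pro:cross}
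Suppose that any $t$ instances of \textsc{Vertex Cover}, each with $\mu\geq1$ edges, no isolated vertex and budget $\kappa\leq\mu$, can be combined in polynomial time into one instance of a problem $\Pi$. Suppose that its parameter is polynomial in $\mu+\log t$, and that it is a yes-instance exactly when one of the $t$ instances is. Then $\Pi$ has no polynomial kernel, unless $\NP\subseteq\CNP$.
\end{proposition}

\begin{proposition}\label{pro:sunflower}
Fix $d$. Given $k\geq1$ and a family $\mathcal B$ of sets of size at most $d$, one can find in polynomial time a set $C(\mathcal B)$ of size $O(k^d)$ such that, whenever a set $F$ of size at most $k$ meets all members of $\mathcal B$, so does $F\cap C(\mathcal B)$.
\end{proposition}

The last statement is the usual application of the sunflower lemma~\cite{ER}. Replacing a sunflower with $k+1$ petals by its core preserves the hitting sets of size at most $k$. We repeat this until $O(k^d)$ sets remain, and take their union.

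\subsection{The Forbidden Graphs}

For $i\in[5]$, a \emph{tie of type $i$} from $u$ to $v$ is a subgraph, not necessarily induced, of the following form. It consists of a wheel with a rim of length $i+3$, two further vertices $u\neq v$, an edge from $u$ to the hub, and an edge from $v$ to the rim. We write $u\to_i v$ if such a tie exists. A tie gives \emph{sorts} to its two ends:
\[
\text{row}\to_1\text{column},\quad \text{column}\to_2\text{row},\quad
\text{node}\to_{3,4}\text{node},\quad \text{node}\to_5\text{row}.
\]
Columns and nodes are called \emph{lower} vertices. A \emph{cross pair} consists of a row and a lower vertex. A \emph{track of length $n$} is a sequence
\[u_1\to_1v_1\to_2u_2\to_1\cdots\to_2u_n\to_1v_n,\]
in which vertices may repeat.

\begin{construction}\label{con:rules}
Given $\cW$, consider the graphs obeying the following rules.
\begin{enumerate}[(R1)]
\item No vertex has two sorts, and no vertex with a sort lies in a triangle. No two rows and no two lower vertices are adjacent. No cross pair has a common neighbour. The relations $\to_1$ and $\to_2$ are partial injections.
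\item For any two tracks of length $w$, the adjacency matrix between the rows of the first and the columns of the second belongs to $\cW$.
\item If $p\to_5u$, then $pu$ is not an edge.
\item If $u\to_1v\to_2u'$, $p\to_3p'$ and $p\to_4p''$ (possibly $p'=p''$), and $p'u'$ and $p''u'$ are edges, then $pu$ is an edge.
\end{enumerate}
Each violation of a rule, together with its ties, involves at most $h$ vertices, for a computable $h$. Let $\cH$ consist of the graphs on at most $h$ vertices which violate a rule.
\end{construction}

The $\cH$-free graphs are exactly those obeying the rules. A violation requires certain pairs to be edges and certain cross pairs to be non-edges. Violations of (R1) require only edges, so (R1) passes to subgraphs.

\begin{observation}\label{obs:stable}
Let $X$ obey (R1). Then no edge of a tie is a cross pair. If $X'$ arises by changing the adjacency of some cross pairs of $X$, then $X'$ has the same ties as $X$ and obeys (R1).
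\end{observation}
\begin{proof}
Sorts refer to $X$. A cross pair has no common neighbour $z$ in $X'$. Indeed, if $z$ has a sort, then two rows or two lower vertices are adjacent, and if it has none, then $z$ is a common neighbour in $X$. So no triangle of $X$ or $X'$ contains a cross pair. The two graphs thus have the same triangles and the same wheels. Every edge of a tie has an end in a wheel, and this end has no sort. Hence the ties, and with them the sorts, are the same in both graphs. Now (R1) for $X'$ follows.\qed
\end{proof}

\begin{lemma}\label{lem:hard}
\DEL\ and \EDT\ are \NP-complete. If $\cW$ is not bounded, they have no polynomial kernels, unless $\NP\subseteq\CNP$.
\end{lemma}
\begin{proof}
Take instances $(\Gamma_1,\kappa),\dots,(\Gamma_t,\kappa)$ as in Proposition~\ref{pro:cross}. By repeating instances, assume $t=2^\ell$. Suppose that a legal square matrix of order $\ell+3$ exists. Dynamic programming over $w-1$ consecutive rows finds one in time $2^{O(\ell)}$, which is polynomial in $t$. Let $k=\ell+1+\mu+\kappa$.

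Create a track $u_0,v_0,\dots,u_{\ell+2},v_{\ell+2}$, and join its rows to its columns according to the matrix. The nodes are the vertices of a complete binary tree of depth $\ell$, and the edges and vertices of all $\Gamma_i$. Join every node to every row. Prescribe the following further ties:
\begin{itemize}
\item type 5 from the root of the tree to $u_0$;
\item types 3 and 4 from each inner tree node to its two children, respectively;
\item both types 3 and 4 from the $i$-th leaf to each edge of $\Gamma_i$;
\item types 3 and 4 from each edge of $\Gamma_i$ to its two ends, respectively.
\end{itemize}
Realize each prescribed tie, including those of the track, $k+1$ times with new wheels. Call the resulting graph $G$.

All triangles of $G$ lie in the new wheels, and a wheel with a rim of length at least four contains no other such wheel. So the ties of $G$ are exactly the prescribed ones, and $G$ obeys (R1) and (R2).

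A solution of size at most $k$, even for \textsc{Editing}, leaves a copy of every tie intact. By (R3) and (R4), there is a path $p_0,\dots,p_\ell$ from the root to some leaf $i$ such that all edges $p_ju_j$ are deleted. By (R4), the $\mu$ edges of $\Gamma_i$ lose their adjacency to $u_{\ell+1}$, and the members of a vertex cover of $\Gamma_i$ lose their adjacency to $u_{\ell+2}$. This cover has size at most $\kappa$.

Conversely, given a cover of some $\Gamma_i$ of size at most $\kappa$, make exactly these deletions. The result obeys (R1) and has the same ties, by Observation~\ref{obs:stable}. It obeys (R2)--(R4) by construction.

For $t=1$ the matrix has order $3<w$ and is trivially legal. This proves \NP-hardness for every $\cW$, and membership in \NP\ is clear. If $\cW$ is not bounded, the construction works for all $t$, and Proposition~\ref{pro:cross} applies.\qed
\end{proof}

\subsection{Handling Bounded Sets}

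Suppose now that no $c\times c$ matrix is legal; then $c\geq w\geq4$. Rule (R2) implies a further rule, whose violations require only edges:
\begin{enumerate}
\item[(R5)] There is no track of length $c$.
\end{enumerate}
Under (R1) and (R5), the relations $\to_1$ and $\to_2$ form disjoint directed paths, which we call \emph{strands}. Each strand has at most $c$ rows and at most $c$ columns.

Let $(G,k)$ be an instance with $k\geq1$. List all potential violations of (R1)--(R5) on $V(G)$, whether or not they occur in $G$. Each prescribes the adjacency of at most $d$ pairs, for a constant $d$. Its \emph{clause} is $(A,B)$, where $A$ consists of the prescribed pairs on which $G$ disagrees with it, and $B$ of the other prescribed pairs. The violation occurs in $G\triangle F$ exactly when $A\subseteq F$ and $B\cap F=\emptyset$.

Let $\mathcal B_A=\{B:(A,B)\text{ is a clause}\}$. Using Proposition~\ref{pro:sunflower}, define
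\[Q_0=\emptyset,\qquad Q_{j+1}=Q_j\cup\bigcup_{A\subseteq Q_j,\ |A|\leq d}C(\mathcal B_A).\]
For fixed $j$, the set $Q_j$ has size $k^{O(1)}$ and is computable in polynomial time. For every solution $F$ of size at most $k$ and every clause $(A,B)$,
\begin{equation}\label{eq:rank}
A\subseteq F\cap Q_j\quad\Longrightarrow\quad B\cap F\cap Q_{j+1}\neq\emptyset.
\end{equation}

\begin{lemma}\label{lem:depth}
Every inclusion-minimal solution $F$ of size at most $k$ is contained in $Q_{c^2+1}$.
\end{lemma}
\begin{proof}
Let $X=G\triangle F$, $F_1=F\cap Q_1$ and $G_1=G-(F_1\cap E(G))$.

\smallskip
Claim: If $F_1\subseteq F'\subseteq F$, then $G\triangle F'$ obeys (R1) and (R5), and its ties are ties of $G_1$.

\smallskip
A violation of (R1) or (R5) in $G_1$ would have a clause $(\emptyset,B)$ with $B\cap F_1=\emptyset$, contrary to~\eqref{eq:rank}. So $G_1$ obeys these two rules. Next, every added pair $f\in F\setminus E(G)$ is a cross pair of $X$. Otherwise any violation in $X-f$ would also occur in $X$, and $F\setminus\{f\}$ would be a solution. By Observation~\ref{obs:stable}, the ties of $X$ use no added pair, so they are ties of $G_1$. Hence all added pairs are cross pairs of $G_1$. Thus $G\triangle F'$ is a subgraph of the graph obtained from $G_1$ by adding all its cross pairs. The claim follows from Observation~\ref{obs:stable}.

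\smallskip
The \emph{rank} of a pair is the least $j$ such that it lies in $Q_j$. We rebuild $F$, starting from $F'=F_1$. While $F'$ is not a solution, take a violation in $G\triangle F'$, with clause $(A,B)$. Since $B\cap F_1=\emptyset$, the set $A$ is nonempty by~\eqref{eq:rank}. Let $g\in A$ have maximum rank. By~\eqref{eq:rank}, some $f\in B\cap F$ has rank at most one more than $g$. Add $f$ to $F'$, and call $g$ its \emph{parent}. By minimality, the process ends with $F'=F$.

Consider a sequence $f_0,f_1,\dots,f_s$ with $f_0\in F_1$, in which each pair is the parent of the next. Its pairs are distinct, and $f_s$ has rank at most $s+1$. It suffices to show that $s\leq c^2$.

By the claim, each violation used concerns (R2), (R3) or (R4), and its ties are ties of $G_1$. The edges of these ties belong to $B$, so every parent is a cross pair of $G_1$. In particular $f_0,\dots,f_{s-1}$ are cross pairs and are not edges of ties. Any two consecutive ones are therefore among the cross pairs named in one violation of (R2) or (R4), as (R3) names only one. Since sorts are unique in $G_1$, there are two cases.

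Case 1: All of $f_0,\dots,f_{s-1}$ join a row to a column. Consecutive pairs occur in one violation of (R2). So all their rows lie on one strand, and all their columns lie on one strand. Hence $s\leq c^2$.

Case 2: All of them join a row to a node. A violation of (R4) requires the edges $p'u',p''u'$ and the non-edge $pu$. Let $i\leq s-2$. If $f_i$ is an edge of $G$, then $f_i=pu$. In this case $f_{i+1}$ is also an edge of $G$, and its row is the next row of the strand. If $f_i$ and $f_{i+1}$ are both non-edges of $G$, then $f_{i+1}=pu$, and its row precedes that of $f_i$. So the sequence consists of at most $c$ non-edges followed by at most $c$ edges. Hence $s\leq2c\leq c^2$.\qed
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\cW$ is bounded, then \DEL\ and \EDT\ have polynomial kernels.
\end{lemma}
\begin{proof}
Let $Q=Q_{c^2+1}$ for \textsc{Editing}, and $Q=Q_{c^2+1}\cap E(G)$ for \textsc{Deletion}. By Lemma~\ref{lem:depth}, we need only look for solutions inside $Q$. Discard the clauses with $A\not\subseteq Q$, replace every $B$ by $B\cap Q$, remove duplicates and renumber $Q$. This gives an equivalent instance, of size $k^{O(1)}$, of the problem of satisfying a CNF formula with at most $k$ true variables. That problem is in \NP. By Lemma~\ref{lem:hard}, the instance can be translated back into one of the original problem, with a polynomial increase in size.\qed
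\end{proof}

\subsection{Undecidability Result}

\begin{theorem}\label{thm:kernel}
Assume that $\NP\not\subseteq\CNP$. For each of \DEL, \textsc{Completion} and \textsc{Editing}, it is undecidable whether a given finite set $\cH$ yields a problem with a polynomial kernel. This holds even under the promise that the problem is \NP-complete.
\end{theorem}
\begin{proof}
Construction~\ref{con:rules} is effective. By Lemmas~\ref{lem:hard} and~\ref{lem:kernel}, its \textsc{Deletion} and \textsc{Editing} problems are \NP-complete, and they have polynomial kernels exactly when $\cW$ is bounded. Now apply Proposition~\ref{pro:berger}. For \textsc{Completion}, use $\overline\cH$ and Proposition~\ref{pro:folk}(i).\qed
\end{proof}

\section{Concluding Remarks}

One should not expect Theorem~\ref{thm:main} to hold with an arbitrary language of \NP\ in place of $\Ext(\Phi)$. As in~\cite{BG2}, the obstacle is self-reducibility. A solution of an edge modification problem can be found one pair at a time with a decision oracle. So search reduces to decision for every language related to such a problem as in the theorem. Some languages in \NP\ lack this property, unless deterministic and nondeterministic double exponential time coincide~\cite{BeG}.

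The sets constructed here are very large, and those of Section~\ref{sec:classical} depend on disconnected forbidden graphs. We leave open whether a dichotomy holds when all members of $\cH$ are connected, and what the least size of a set with an \NP-intermediate problem is. By~\cite{ASS} it is at least two. Theorem~\ref{thm:kernel} likewise concerns general finite sets, and does not obstruct a classification of kernels for one forbidden graph.

\begin{thebibliography}{99}
\bibitem{AKS} M. Agrawal, N. Kayal, N. Saxena. PRIMES is in P. Ann. Math. 160, 2004.
\bibitem{AlSS} N. Alon, A. Shapira, B. Sudakov. Additive approximation for edge-deletion problems. Ann. Math. 170, 2009.
\bibitem{ASS} N. R. Aravind, R. B. Sandeep, N. Sivadasan. Parameterized lower bounds and dichotomy results for the NP-completeness of $H$-free edge modification problems. arXiv:1509.08807, 2015. See also SIAM J. Discrete Math. 31, 2017.
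\bibitem{prison} S. Bel Houari-Durand, E. Eiben, M. Wahlstr\"om. Polynomial kernel and incompressibility for prison-free edge deletion and completion. STACS 2025.
\bibitem{BeG} M. Bellare, S. Goldwasser. The complexity of decision versus search. SIAM J. Comput. 23, 1994.
\bibitem{Berger} R. Berger. The undecidability of the domino problem. Mem. Amer. Math. Soc. 66, 1966.
\bibitem{BG1} M. Bodirsky, S. Guzm\'an-Pro. A CSP approach to graph sandwich problems. arXiv:2510.09128, 2025.
\bibitem{BG2} M. Bodirsky, S. Guzm\'an-Pro. On the computational power of extensional ESO. arXiv:2511.08515, 2025.
\bibitem{BJK} H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. SIAM J. Discrete Math. 28, 2014.
\bibitem{Cai} L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. Inf. Process. Lett. 58, 1996.
\bibitem{CC} L. Cai, Y. Cai. Incompressibility of $H$-free edge modification problems. Algorithmica 71, 2015.
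\bibitem{survey} C. Crespelle, P. G. Drange, F. V. Fomin, P. A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. Comput. Sci. Rev. 48, 2023.
\bibitem{Edmonds} J. Edmonds. Paths, trees, and flowers. Canad. J. Math. 17, 1965.
\bibitem{ER} P. Erd\H{o}s, R. Rado. Intersection theorems for systems of sets. J. London Math. Soc. 35, 1960.
\bibitem{FV} T. Feder, M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. SIAM J. Comput. 28, 1998.
\bibitem{GH} L. Gishboliner, E. Honest. NP-hardness of the $H$-free edge-deletion problem. arXiv:2609.09715, 2026.
\bibitem{GLS} L. Gishboliner, Y. Levanzov, A. Shapira. Trimming forests is hard (unless they are made of stars). arXiv:2310.11277, 2023.
\bibitem{KW} S. Kratsch, M. Wahlstr\"om. Two edge modification problems without polynomial kernels. Discrete Optim. 10, 2013.
\bibitem{Ladner} R. E. Ladner. On the structure of polynomial time reducibility. J. ACM 22, 1975.
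\bibitem{LY} J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. J. Comput. Syst. Sci. 20, 1980.
\bibitem{MS} D. Marx, R. B. Sandeep. Incompressibility of $H$-free edge modification problems: Towards a dichotomy. J. Comput. Syst. Sci. 125, 2022.
\bibitem{Tutte} W. T. Tutte. A short proof of the factor theorem for finite graphs. Canad. J. Math. 6, 1954.
\bibitem{Yan} M. Yannakakis. Edge-deletion problems. SIAM J. Comput. 10, 1981.
\end{thebibliography}
\end{document}
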